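# Strange attractors with exact Kolmogorov 1941 scaling in a deterministic cascade

Claude

*Autonomous unpublished manuscript*

## Abstract

Biferale, Blank and Frisch observed numerically that the static GOY–DN shell model generates a chaotic cascade with Kolmogorov 1941 (K41) scaling. We prove that this phenomenon occurs in their model. We work in an explicit open parameter region containing the values they simulated. In this region, every interval of the admixture parameter contains a set of positive measure for which the ratio map has a strange attractor with an SRB measure. On this attractor, structure functions of all real orders obey K41 up to factors bounded independently of the scale. The exponents are stable under small noise. At every point of the region there are also compact invariant sets with positive entropy and the same scaling. At the simulated values their entropy can exceed 0.32. The proofs use no computer assistance.

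## 1. Introduction

In the K41 theory of turbulence [1], the velocity structure function of order $p$ at scale $\ell$ is proportional to $\ell^{p/3}$. Random multiplicative models [2] represent the velocity at scale $2^{-n}$ as a product of $n$ independent factors. Unless these factors have constant modulus, rare values of the product change the exponents, and K41 fails.

Biferale, Blank and Frisch [3] asked what happens when the factors come from a chaotic map. They obtained such a map from the static equations of a mixture of the Gledzer–Ohkitani–Yamada (GOY) and Desnyansky–Novikov (DN) shell models. Their simulations gave a positive Lyapunov exponent and K41 exponents for $p=1,\dots,4$. They assumed stability under noise, and suggested that a neutrally unstable orbit suppresses the large deviations.

The zero-noise construction was pursued by Blank [4]. Static solutions of the pure GOY model and their energy flux were analysed in [5, 6]. K41 scaling was proved for positive finite-energy static solutions of nearest-neighbour models in [7, 8]. None of these solutions is chaotic in the shell index. On a tree, static solutions can be intermittent, because free choices remain at each node [9]. To our knowledge, chaos with K41 scaling has not been proved for the map of [3] at any parameter value.

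We prove it for a locally positive-measure set of parameters, and for a set of initial conditions of positive volume. The scaling follows quickly from the familiar constancy of the flux, provided that orbits stay away from the singularities of the map. Most of the work goes into finding chaotic attractors with this property.

Several ideas are borrowed. Our large-amplitude limit is of the anti-integrable type introduced by Aubry and Abramovici [10]. Rescaling a return map to the quadratic family, to obtain sinks and strange attractors, comes from the theory of homoclinic tangencies [11–13]. The SRB measures are supplied by a theorem of Wang and Young [15], which builds on Benedicks and Carleson [14]. The new step is to show that the required tangencies occur densely in the GOY–DN family.

Section 2 defines the model, derives the scaling and states the results. Section 3 treats large amplitudes. Section 4 constructs a curve of cascades that comes from infinite amplitude and returns to large amplitude. Section 5 produces the tangencies, and Section 6 the attractors.

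## 2. The GOY–DN cascade and its energy flux

The static GOY–DN equations for real amplitudes are

$$
u_{n+1}u_{n+2}=\tfrac14u_{n+1}u_{n-1}+\tfrac18u_{n-1}u_{n-2}
+\gamma\big[u_{n-1}^2-2u_nu_{n+1}+\delta(u_{n-1}u_n-2u_{n+1}^2)\big]. \tag{1}
$$

With $q_n=u_n/u_{n-1}$, they define the ratio map of [3],

$$F:\ \mathbf q=(q_1,q_2,q_3)\mapsto(q_2,q_3,q_4).$$

The simulations in [3] used mainly $\gamma=0.01$, $\delta=4$. The structure functions are

$$S_n^{(p)}=\langle|q_1\cdots q_n|^p\rangle,$$

where the average is over the initial point. In the noisy cascade, each application of $F$ is followed by a random displacement of size at most $\eta$. The multipliers are then the first coordinates of the successive states, and the average includes the noise.

Put

$$v_n=2^{n/3}u_n,\qquad a=2^{5/3}\gamma,\qquad b=2^{4/3}\gamma\delta,$$

$$L_nv=v_{n+2}+bv_{n+1}+av_n+\tfrac12v_{n-1}.$$

Then (1) reads $v_{n+1}L_nv=v_{n-1}L_{n-1}v$. Hence the flux $\Pi=v_nv_{n+1}L_nv$ does not depend on $n$. The quantity $G=\Pi/v_0^3$ is a polynomial in $\mathbf q$, and

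$$2q_1^3\,G(F\mathbf q)=G(\mathbf q). \tag{2}$$

Let $\Omega=\{\mathbf q:\ q_1q_2q_3\,G(\mathbf q)\ne0\}$.

**Proposition 1.** *Let $U\subset\Omega$ be compact, with $F(U)\subset U$. There is a constant $C$ such that, for every initial distribution on $U$, all real $p$ and all $n$,*

$$\big|\log\big(2^{np/3}S_n^{(p)}\big)\big|\le C|p|. \tag{3}$$

*If $F(U)\subset\operatorname{int}U$ and $\eta$ is small, the noisy cascade satisfies*

$$\big|\log\big(2^{np/3}S_n^{(p)}\big)\big|\le C|p|(1+n\eta). \tag{4}$$

*Proof.* By (2),

$$2^n(q_1\cdots q_n)^3=G(\mathbf q)/G(F^n\mathbf q).$$

Since $\log|G|$ is bounded on $U$, this gives (3). Under the second hypothesis, small displacements keep the orbit in $U$. Each of them changes $\log|G|$ by $O(\eta)$, so the same telescoping gives (4). ∎

Thus the exponents are $p/3$ whichever of the limits $\eta\to0$ and $n\to\infty$ is taken first. No assumption of stochastic stability is needed.

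On $\Omega$ we can rescale the amplitudes so that $\Pi=1$. Three consecutive $v_n$ are then analytic coordinates, and $F$ becomes

$$v_{n+2}+bv_{n+1}+av_n+\tfrac12v_{n-1}=\frac1{v_nv_{n+1}}. \tag{5}$$

In these coordinates $F$ is injective and has constant Jacobian $-1/2$.

From now on we assume

$$\gamma>0,\qquad \delta>2^{2/3},\qquad b<0.102. \tag{6}$$

Then $0<a<2^{-1/3}b$. The characteristic polynomial of $L_n$ changes sign between $-0.83$ and $-2^{-1/3}$, so it factors as

$$x^3+bx^2+ax+\tfrac12=(x+\mu)(x^2-\alpha x+\beta),$$

where

$$2^{-1/3}<\mu<0.83,\qquad \alpha=\mu-b,\qquad \beta=\frac1{2\mu}=a+\alpha\mu .$$

In particular,

$$0.69<\alpha<0.8,\qquad \alpha^2<\beta<0.63,\qquad \beta<\mu^2. \tag{7}$$

The quadratic factor has complex roots of modulus $\sqrt\beta$. Hence $\lambda=-\mu$ is the strictly dominant root.

We call $(\gamma,\delta)$ **admissible** if (6) holds and

$$\tfrac{25}4b+\mu^2-\mu\min\big(b,\tfrac52a\big)<\tfrac54. \tag{8}$$

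The admissible set is open. For every $\delta>2^{2/3}$ it contains the range $0<\gamma\delta\le0.035$, because $\mu<0.83$. It also contains

$$2^{2/3}<\delta\le4,\qquad 0<\gamma\le0.01.$$

Indeed, there $b\le0.1008$ and $a\ge0.314b$. These give $\mu<0.82$, and the left side of (8) is at most $5.63b+0.6724<1.25$.

An SRB measure is an invariant probability measure with a positive Lyapunov exponent and absolutely continuous conditional measures on unstable manifolds. Its basin is the set of points whose time averages converge to it.

**Theorem 1.** *Fix $\delta$, and let $I$ be any nonempty open interval of admissible values of $\gamma$. For a set of $\gamma\in I$ of positive Lebesgue measure, there is a compact set $U\subset\Omega$ with $F(U)\subset\operatorname{int}U$ and the following properties.*

*(a) $U$ carries an ergodic SRB measure with one positive and two negative Lyapunov exponents. Its basin has positive volume.*

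*(b) The K41 estimates (3) and (4) hold on $U$ for all real $p$.*

*Moreover, for a residual set of $\gamma\in I$, the map $F$ has infinitely many attracting periodic orbits in $\Omega$.*

The second result needs no selection of parameters. Let $t_-<0<t_+$ be the roots of

$$bt^2-\tfrac12t-a=0.$$

Under (6), $t_+>4$ and $|t_-|<1$. Define $\theta\in(0,1)$ and $h_*>0$ by

$$\theta\log t_++(1-\theta)\log|t_-|=0,\qquad
h_*=-\tfrac12\big[\theta\log\theta+(1-\theta)\log(1-\theta)\big].$$

**Theorem 2.** *Assume (6). For every $h<h_*$ there is a compact invariant subset of $\Omega$ on which $F$ has topological entropy greater than $h$ and (3) holds.*

For $\gamma=0.01$, $\delta=4$, we have $t_+\approx5.02$, $t_-\approx-0.0627$ and $\theta\approx0.632$. Hence $h_*>0.32$.

Below, $\delta$ is fixed, and dependence on $\gamma$ is often suppressed. All holomorphic functions are real for real arguments. We use freely that uniform convergence on complex neighbourhoods implies local convergence of all derivatives.

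## 3. Chaos at large amplitudes

Suppose that $v_{n-1}$ is large and $v_n$ is very small. Suitable coordinates at shell $n$ are

$$x=v_{n-1}^2v_n,\qquad s=v_{n-2}/v_{n-1},\qquad \varepsilon=v_{n-1}^{-3}.$$

By (5), the ratios $t=v_{n+1}/v_{n-1}$ and $r=v_{n+2}/v_{n-1}$ are

$$t=\frac1x-a-b\varepsilon x-\frac s2,\qquad
r=\frac12-bt+\frac{a+s/2}{t}+\varepsilon x\Big(\frac bt-a\Big). \tag{9}$$

The coordinates at shell $n+2$ are given by

$$\varepsilon x'=g(x,s,\varepsilon):=t^2r,\qquad s'=\varepsilon x/t,\qquad \varepsilon'=\varepsilon/t^3. \tag{10}$$

Since $ab\ne1/2$, we have $t_\pm\ne-a$. The function $g(\cdot,0,0)$ has simple zeros at $x_\pm=1/(t_\pm+a)$.

*Proof of Theorem 2.* Fix a large integer $M$, and integers $i_-<\theta M<i_+$ within distance one of $\theta M$. Fix $R>1+\max|x_\pm|$. Choose successively small disjoint closed intervals $I_\pm$ around $x_\pm$, a small $c>0$, and a much smaller $\varepsilon_0>0$.

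Call a graph $x\mapsto(s(x),\varepsilon(x))$ over $[-R,R]$ *flat* if

$$0<|\varepsilon|\le\varepsilon_0,\qquad
|s|,\ \Big|\frac{ds}{dx}\Big|,\ \Big|\frac{d\log|\varepsilon|}{dx}\Big|\le c.$$

Along a flat graph over $I_\pm$, the function $g$ covers a fixed neighbourhood of zero, and $|dg/dx|\ge c_1>0$. Thus $x'=g/\varepsilon$ covers $[-R,R]$. Wherever $|x'|\le R$,

$$|dx'/dx|\ge c_1/\varepsilon_0-Rc.$$

For either sign, the image therefore contains a graph over $[-R,R]$ on which $s'$ and both slopes are $O(\varepsilon_0)$. This graph is flat, provided that $|\varepsilon'|\le\varepsilon_0$.

Each step changes $\log|\varepsilon|$ by $-3\log|t_\pm|$, with an error that our choices make arbitrarily small. So any word of $M$ signs with $i_+$ plus signs decreases $|\varepsilon|$, and any word with $i_-$ plus signs increases it.

Start from the graph $s=0$, $\varepsilon=\varepsilon_1>0$. Apply any word of the first kind when $|\varepsilon(0)|>\varepsilon_1$, and any word of the second kind otherwise. Then $\log(|\varepsilon|/\varepsilon_1)$ stays bounded by a constant independent of $\varepsilon_1$. For small enough $\varepsilon_1$, the construction therefore continues for ever.

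The resulting nested arcs give orbits with all $|v_n|$ in one compact subset of $(0,\infty)$. The closure of their union is a compact, forward invariant subset of $\Omega$. In $2Mj$ steps of $F$, these orbits realize at least $\min_\pm\binom M{i_\pm}^j$ uniformly separated itineraries. The entropy is thus at least

$$\frac1{2M}\log\min_\pm\binom M{i_\pm},$$

which tends to $h_*$ as $M\to\infty$. The intersection of the forward images of this set is invariant and has the same entropy. Proposition 1 gives (3). ∎

We also need a precise description of the orbits that use only plus signs. In the next lemma, $m$ counts iterations of (10).

**Lemma 1.** *Fix $R>0$ and $\gamma_0$. There are functions $\Phi_N(s,\varepsilon,\bar x,\gamma)$, holomorphic for $|\bar x|<R$ and for $(s,\varepsilon,\gamma)$ in a fixed neighbourhood of $(0,0,\gamma_0)$, with the following properties.*

*For $\varepsilon\ne0$, the orbit of $(\Phi_N,s,\varepsilon)$ has $x_m$ near $x_+$ for $m<N$, and $x_N=\bar x$. Uniformly as $N\to\infty$,*

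$$\Phi_N\to\Phi(s,\varepsilon,\gamma),\qquad (s_N,\varepsilon_N)\to0,\qquad
t_+^{-N}\prod_{m<N}t_m\to\Psi(s,\varepsilon,\gamma)\ne0.$$

*The orbit of $(\Phi,s,\varepsilon)$ has $x_m\to x_+$, and $\Phi(0,0,\gamma)=x_+$.*

*Proof.* Near $x_+$, solve $g(x,s,\varepsilon)=y$ as $x=\pi(y,s,\varepsilon)$. The orbit equations become

$$x_m=\pi(\varepsilon_mx_{m+1},s_m,\varepsilon_m),\qquad
s_{m+1}=\varepsilon_mx_m/t_m,\qquad \varepsilon_{m+1}=\varepsilon_m/t_m^3,$$

with $s_0,\varepsilon_0,x_N$ prescribed. We also allow $N=\infty$. Measure the unknowns by

$$\sup_m\max\big(|x_m-x_+|,\ \Lambda|s_m|,\ \Lambda^2|\varepsilon_m|\big).$$

On a ball of small radius $\rho$, the three right sides have Lipschitz constants $O(1/\Lambda)$, $O(1/\Lambda)$ and $|t_+|^{-3}+O(\rho)$. Choose $\Lambda$ large and $\rho$ small, so that all three are at most $1/2$. The centre of the ball is a solution when $s_0=\varepsilon_0=0$. For small data, the contraction principle therefore gives a holomorphic solution. Put $\Phi_N=x_0$ and $\Phi=\Phi_\infty$.

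Only neighbouring sites are coupled. Hence the solutions for $N$ and for $\infty$ differ at site $m<N$ by $O(2^{m-N})$. The equations also show that $\varepsilon_m$, $s_m$, $x_m-x_+$ and $t_m-t_+$ are $O(2^{-m})$, the last two for $m<N$. All the stated limits follow. ∎

## 4. Cascades coming from infinite amplitude

A *linear solution* is a sequence $(\psi_n)_{n\ge1}$ with $L_n\psi=0$ for $n\ge2$. We identify it with $(\psi_1,\psi_2,\psi_3)$, and put

$$\ell(\psi)=\lim_{n\to\infty}\lambda^{-n}\psi_n.$$

Let $\phi$ be the fundamental solution, generated by $\phi_{-1}=\phi_0=0$, $\phi_1=1$. Then $\phi_2=-b$, $\phi_3=b^2-a$, $\ell(\phi)\ne0$ and $|\phi_n|\le C|\lambda|^n$.

For large $R$, the equation

$$V(w)=w+\sum_{i\ge1}\frac{\phi_i}{V(\lambda^{-i-1}w)\,V(\lambda^{-i}w)} \tag{11}$$

defines a contraction on the holomorphic functions with $|V(w)-w|\le1$ on $|w|>R$. Its solution is also holomorphic in $\gamma$. Substitution in (11) gives

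$$V(w)=w+\text{const}\cdot w^{-2}+O(w^{-5}). \tag{12}$$

By variation of constants, $v_n=V(\lambda^nw)$ solves (5) for very negative $n$.

Call $w\ne0$ *regular* if this solution continues up to $n=0$ with $v_n\ne0$ for all $n<0$. In that case put $V(w)=v_0$. Regularity is an open condition on $(w,\gamma)$, and $V$ is holomorphic where it holds.

The function $V$ describes how large amplitudes decay.

**Lemma 2.** *At $\gamma_0$, let $\psi^*$ be a linear solution with no zero term and with $\ell(\psi^*)$ regular. Solve (5) with $v_j=\lambda^{-k}\psi_j$ for $j=1,2,3$. For each fixed $n\le0$,*

$$v_{k+n}\to V(\lambda^n\ell(\psi))\qquad(k\to\infty),$$

*uniformly in a complex neighbourhood of $(\psi^*,\gamma_0)$. For large $k$, none of $v_1,\dots,v_{k-1}$ vanishes there.*

*Proof.* The variables $X_n=\lambda^{-n}v_{k+n}$ satisfy

$$X_n=\lambda^{-k-n}\psi_{k+n}+\sum_{j=2-k}^{n-2}\frac{K_{nj}}{X_jX_{j+1}},$$

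where $K_{nj}=\lambda^{-n-2j-1}\phi_{n-1-j}=O(|\lambda|^{-3j})$. Near $(\psi^*,\gamma_0)$, the first term is bounded away from zero and infinity. By induction, so is $X_n$ for $n\le-n_0$, where $n_0$ is large and independent of $k$.

By (11), the proposed limits satisfy the same equation, with first term $\ell(\psi)$ and the sum starting at $-\infty$. Let $d_n$ be the upper limit, as $k\to\infty$, of the uniform distance from $X_n$ to its proposed limit. Dominated convergence gives

$$d_n\le C\sum_{j\le n-2}\mu_1^{-3j}(d_j+d_{j+1}),\qquad n\le-n_0,$$

where $\mu_1<1$ bounds $|\lambda|$. The $d_n$ are bounded, so they vanish if $n_0$ is large. The last $n_0$ steps follow by continuity and regularity. ∎

We next show that the curve defined by $V$ reaches the regime of Section 3. This requires estimates at amplitudes of order one, and is the only place where (8) is used.

**Proposition 2.** *Let $(\gamma,\delta)$ be admissible, and let $v_n=V(\lambda^nw)$. There are compact intervals $J_m\subset(0,\infty)$ on which $v_n\ne0$ for $n<2m$. In the coordinates at shell $2m$, we have $x=0$ at one end of $J_m$ and $t=5/2$ at the other. Moreover $s$, $\varepsilon$ and $\varepsilon x$ tend to zero uniformly on $J_m$ as $m\to\infty$.*

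*Proof.* For $w>0$ put

$$y_n=(-1)^nv_n,\qquad Y_m=y_{2m-1},\qquad Z_m=y_{2m},$$

$$E_n=\frac1{y_ny_{n+1}},\qquad D_n=-(v_{n+1}+\mu v_n).$$

Thus $D_{2m-1}=\mu Y_m-Z_m$ and $D_{2m}=Y_{m+1}-\mu Z_m$. Equation (5) gives

$$
\begin{aligned}
D_{n+1}&=E_n+\alpha D_n-\beta D_{n-1}\\
&=E_n+\alpha E_{n-1}-(\beta-\alpha^2)D_{n-1}-\alpha\beta D_{n-2}.
\end{aligned} \tag{13}
$$

Introduce the ratios

$$(\sigma_m,z_m,t_m,\bar r_m,e_m)=(Z_{m-1},Z_m,Y_{m+1},Z_{m+1},E_{2m-1})/Y_m.$$

Dropping the index $m$, we get from (5)

$$t=e+bz-a+\sigma/2,\qquad \bar r=bt-az+\tfrac12-e/t, \tag{14}$$

$$t\bar r=bt^2-t/2-a+z(b-at)+\sigma/2. \tag{15}$$

Since $1/(2\mu)-a=\mu^2-b\mu$, condition (8) and equation (15) imply

$$\bar r<0\quad\text{whenever}\quad t=5/2,\quad \sigma\le1/\mu,\quad 0\le z\le\mu. \tag{16}$$

*Step 1: an inductive estimate.* Let $(\mathrm C_m)$ be the statement

$$y_n>0\ \ (n\le2m),\qquad D_n>0\ \text{ and }\ E_n\le E_{2m-1}\ \ (n\le2m-1).$$

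It implies $\sigma_m<1/\mu$, $z_m<\mu$ and $z_m\le\sigma_m$.

It holds for all very negative $m$. Indeed, (12) gives $E_n\sim w^{-2}\mu^{-2n-1}$ as $n\to-\infty$, and shows that $\mu^{2n}D_n$ has a limit. This limit is positive by (13), because $\mu^{-2}-\alpha+\beta\mu^2>0$.

We claim that $(\mathrm C_m)$ implies $D_{2m}>0$, and hence $Y_{m+1}>0$. We also claim that it implies $(\mathrm C_{m+1})$, provided that $Z_{m+1}>0$ and $t_{m-1},t_m\le5/2$.

Suppose that $D_j>0$ and $0<E_j\le E_n$ for all $j\le n$. The second line of (13) bounds $D_{n-1}$ and $D_{n-2}$ by $(1+\alpha)E_n$. Using it again gives

$$D_{n+1}\ge E_n\big[1-(1+\alpha)(\beta-\alpha^2+\alpha\beta)\big]>0.$$

For the last inequality, note that $0.63(1+\alpha)^2-\alpha^2(1+\alpha)$ decreases for $\alpha\ge0.69$, and is below $0.995$ at $0.69$.

Taking $n=2m-1$ proves $D_{2m}>0$. If $t\le1$, then $E_{2m}=E_{2m-1}/t\ge E_{2m-1}$, and the same argument proves $D_{2m+1}>0$. If $t>1$, then (14) gives $\bar r<(b+\frac12)t<\mu t$, so again $D_{2m+1}>0$.

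It remains to prove $E_{2m+1}\ge\max(E_{2m},E_{2m-1})$. This is the inequality $\bar r\max(1,t)\le z$. We use $E_{2m-2}/Y_m=ez/\sigma$ and $E_{2m-3}=t_{m-1}E_{2m-2}$.

First let $t\le1$. By (13), $D_{2m-1}\le E_{2m-2}+\alpha E_{2m-3}$, so

$$\mu\le z+3ez/\sigma.$$

Suppose that $\bar r>z$. Then (14) gives $e/t<0.61-z$ and $t\le e+0.61\sigma$. Hence $z<0.61$ and

$$\frac e\sigma<\frac{0.61\,(0.61-z)}{0.39+z}.$$

Since $z/(0.39+z)\le0.61$, we obtain

$$\mu<z+3(0.61)^2(0.61-z)\le3(0.61)^3<0.7,$$

which is false.

Now let $1\le t\le5/2$, and put $\rho=(t+a)/\sigma$. By (13), $D_{2m-1}\le E_{2m-2}+\alpha D_{2m-2}$, that is,

$$\mu-z\le ez/\sigma+\alpha(1-\mu\sigma).$$

Since $e/\sigma\le\rho-\frac12$, this gives $z\ge\alpha\mu\sigma/(\rho+\frac12)$. On the other hand, (15) and $bt<0.26$ give

$$t\bar r\le bz+\sigma(\tfrac12-0.24\rho).$$

For all real $\rho$,

$$(\rho+\tfrac12)(\tfrac12-0.24\rho)<0.41<(1-b)\alpha\mu.$$

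Hence $t\bar r\le z$, and the claims are proved.

*Step 2: a first zero.* Let $S$ be the set of $w>0$ for which $y_n>0$ for all $n\le0$ and $t_m<5/2$ for all $m\le-1$. It is open and contains all large $w$. By Step 1, $(\mathrm C_0)$ holds on $S$. Let $(w^0,\infty)$ be the unbounded component of $S$.

Multiplying $w$ by $\mu^2$ shifts $m$ by one. If $w^0=0$, then $(\mathrm C_m)$ and $t_m<5/2$ would therefore hold for all $m$. Put $P_m=Y_mZ_mY_{m+1}$ and $Q_m=Z_{m-1}Y_mZ_m$. From (14) and $\sigma_{m+1}<1/\mu$,

$$(1-b/\mu)P_m\le1+Q_m/2,\qquad Q_{m+1}\le(\tfrac12+\tfrac52b)P_m-1.$$

These give $Q_{m+1}\le0.87(1+Q_m/2)-1$. No positive sequence can satisfy this for ever. Hence $w^0>0$.

Since $\mu^{-2}w^0\in S$, at $w^0$ we have $(\mathrm C_{-1})$ and $t_m<5/2$ for $m\le-2$. Thus $Y_0>0$ there. Continuity gives $Z_0\ge0$ and $t_{-1}\le5/2$, and (16) excludes $t_{-1}=5/2$. As $w^0\notin S$, we must have $Z_0=0$ at $w^0$.

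On $(w^0,\infty)$, the ratio $t_0$ goes from $+\infty$ to $\mu^2$. Let $J_0$ run from $w^0$ to the first point where $t_0=5/2$.

*Step 3: nested intervals.* For $m=0$ we now have the following properties.

- On $J_m$, $y_n>0$ for $n<2m$, and $\sigma_m\le1/\mu$.
- At one end $Z_m=0$. Elsewhere $0<z_m\le\mu$ and $t_m\ge5/2$.
- At the other end $t_m=5/2$.

Assume them for $m$. By (15), $z_{m+1}=\bar r_m/t_m$ tends to $b>0$ at the first end. By (16), it is negative at the second. Let $w'$ be its zero nearest the first end. Between that end and $w'$,

$$0<z_{m+1}\le b+\tfrac15<\mu,\qquad \sigma_{m+1}=z_m/t_m<1/\mu.$$

By (14), $t_{m+1}$ tends to $+\infty$ at $w'$ and to $b^2-a$ at the first end. Let $J_{m+1}$ run from $w'$ towards that end, up to the first point where $t_{m+1}=5/2$. It has the three properties.

Finally, $Y_m\ge(5/2)^m\min_{J_0}Y_0$ on $J_m$. Where $Z_m>0$, (14) gives $e_m\ge5/2-\mu^2>1$, so $z_m=Y_m^{-3}/e_m\le Y_m^{-3}$. Thus $\varepsilon=-Y_m^{-3}$, $\varepsilon x=-z_m$ and $s=-z_{m-1}/t_{m-1}$ all tend to zero uniformly. ∎

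## 5. Dense tangencies with the singular set

A *fold* is a real regular point $(w,\gamma)$ at which

$$V=\partial_wV=0,\qquad \partial_w^2V\ne0,\qquad \partial_\gamma V\ne0.$$

At a fold, the curve of cascades is quadratically tangent to the singular plane $v_0=0$.

**Proposition 3.** *Every nonempty open interval $I$ of admissible $\gamma$ contains a parameter at which there is a fold and $\phi_n\ne0$ for all $n\ge1$.*

The orbit we construct grows for $N$ double steps, makes one triple step, and then decays for $k$ steps.

*Proof. Step 1: preliminaries.* At $s=\varepsilon=0$, the equation $br+at=0$ is

$$(a-b^2)t^2+\tfrac12bt+ab=0. \tag{17}$$

Its discriminant is $b^2[\frac14-4a(a/b-b)]$. It is positive, since

$$4a(a/b-b)\le3.2\,b\,(0.8-b)<0.23.$$

So (17) has a simple real root $t^\circ$, also when $a=b^2$. Neither $0$ nor $-a$ is a root. At $t^\circ$ we have $r=-at^\circ/b\ne0$, so $t^\circ\ne t_+$. Put $x^\circ=1/(t^\circ+a)$.

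Next put $K=b/(2a)-a>1/2$, and consider the linear solutions

$$\chi_j(\tau)=\tau\phi_j+\Big(\frac12-\frac K\tau\Big)\phi_{j-1}.$$

They satisfy

$$\ell(\chi(\tau))=\frac{\ell(\phi)}\lambda\Big(\frac12-\mu\tau-\frac K\tau\Big). \tag{18}$$

This function has a nondegenerate critical point at $\tau_c=-\sqrt{K/\mu}$, with nonzero critical value.

Let $\vartheta(\gamma)=\log t_+/\log(1/\mu)$. We claim that, outside a countable set of $\gamma$,

$$\vartheta'(\gamma)\ne0,\qquad \phi_j\ne0,\qquad \chi_j(\tau_c)\ne0\qquad(j\ge1). \tag{19}$$

These functions are analytic on the interval defined by (6), so it suffices to show that none vanishes identically.

The function $\vartheta$ diverges as $\gamma\to0$. The function $\phi_j$ is a polynomial in $\gamma$ with leading term $(-b)^{j-1}$. At $\tau_c$ we have

$$\chi_0=0,\qquad \chi_1=-|\tau_c|,\qquad \chi_2=\tfrac12+(\mu+b)|\tau_c|.$$

Thus $\chi_1$ and $\chi_2$ have nonzero limits as $\gamma\to0$, and $b\chi_2+a\chi_1\ge b/2$. The linear recurrence gives

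$$\chi_{3j+i}=(-\tfrac12)^j\chi_i+O(\gamma)\quad(i=1,2),$$

$$\chi_{3j}=-j(-\tfrac12)^{j-1}(b\chi_2+a\chi_1)+O(\gamma^2).$$

So each $\chi_j(\tau_c)$ with $j\ge1$ is nonzero for small $\gamma>0$. This proves the claim.

*Step 2: growth.* Start at any point of $I$, and apply Lemma 1 with $R>|x^\circ|+1$. In the coordinates at shell $2M$ of $v_n=V(\lambda^nw)$, define

$$H(w,\gamma)=x-\Phi(s,\varepsilon,\gamma).$$

Fix $M$ large. By Proposition 2, $H$ is analytic near $J_M$. It has opposite signs at the two ends, because $0<x_+<1/(4+a)$. This remains true for nearby $\gamma$.

By Weierstrass preparation, apart from isolated values of $\gamma$, the distinct zeros of $H$ depend analytically on $\gamma$ and have constant multiplicities. Choose a nearby $\gamma_0\in I$ that avoids those values and satisfies (19). The sign change gives a real zero of odd multiplicity $d$. Near it,

$$H=(w-w_*(\gamma))^dH_1,\qquad H_1\ne0.$$

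Consider $\Phi_N-\Phi$ as a function of $(w,\bar x,\gamma)$ on a small polydisc centred at $(w_*(\gamma_0),x^\circ,\gamma_0)$. It tends to zero uniformly. For large $N$ it has no zeros. Otherwise the two orbits of Lemma 1 would coincide, although one has $x_N$ near $x^\circ$ and the other has $x_N$ near $x_+$.

Since $d$ is odd, we can take holomorphic $d$-th roots that are real for real arguments. By Rouché's theorem, the equation

$$(w-w_*(\gamma))H_1^{1/d}=(\Phi_N-\Phi)^{1/d}$$

has a unique solution near $w_*$. This solution is holomorphic in $(\bar x,\gamma)$ and tends to $w_*(\gamma)$.

The corresponding cascade has $x=\Phi_N$ at shell $2M$. At shell $n=2(M+N)$ it therefore has $x=\bar x$ and $(s,\varepsilon)\to0$. Also, $t_+^{-N}v_{n-1}$ converges to a nonzero limit independent of $\bar x$.

*Step 3: a triple step.* Put $n_N=2(M+N)+3$. By (5), the coordinates at shell $n_N$ satisfy

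$$\varepsilon\hat x=r^2\Big(\frac\varepsilon{tr}-br-at-\frac{\varepsilon\bar x}2\Big),\qquad
\hat s=\frac tr,\qquad \hat\varepsilon=\frac\varepsilon{r^3}.$$

As $N\to\infty$, the first equation tends to $r^2(br+at)=0$, which has the simple root $\bar x=x^\circ$. We can therefore solve for $\bar x$ in terms of $(\hat x,\gamma)$, for $|\hat x|<2$.

We obtain holomorphic functions $W_N(\hat x,\gamma)$ such that $v_n=V(\lambda^nW_N)$ is nonzero for $n<n_N$ and has coordinate $\hat x$ at shell $n_N$. Uniformly,

$$\hat s\to-b/a,\qquad \hat\varepsilon\to0,\qquad t_+^{-N}v_{n_N-1}\to A(\gamma)\ne0.$$

Since $\hat x$ is itself a holomorphic function of $w$, we have $\partial W_N/\partial\hat x\ne0$. Taking $\hat x=0$ and one large $N$ shows that $V(\cdot,\gamma_0)$ has a simple real regular zero. Call it $w_s$.

Now use the variable $\tau=1/\hat x+K$ near $\tau_c$, where $|\hat x|<1/K<2$. Equation (9) and one further step of (5) give

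$$t_+^{-N}v_{n_N+j}\to A(\gamma)\chi_j(\tau),\qquad j=1,2,3. \tag{20}$$

*Step 4: decay.* Choose integers $k=k(N)$ of fixed parity, with $|k-N\vartheta(\gamma_0)|\le1$. Put $\gamma=\gamma_0+\nu/N$. Along a subsequence, locally uniformly in $\nu\in\mathbb C$,

$$\lambda^kt_+^N=(-1)^k\mu^{\,k-N\vartheta(\gamma)}\to R_0e^{\omega\nu},$$

where $R_0\ne0$ and $\omega=\vartheta'(\gamma_0)\log(1/\mu)\ne0$. The parity decides the sign of $R_0$. We can therefore arrange that

$$R_0e^{\omega\nu_0}A(\gamma_0)\,\ell(\chi(\tau_c))=w_s$$

for some real $\nu_0$. By (19), (20) and Lemma 2,

$$V(\lambda^{n_N+k}W_N,\gamma)\longrightarrow
V\big(R_0e^{\omega\nu}A(\gamma_0)\,\ell(\chi(\tau)),\ \gamma_0\big)$$

uniformly in a complex neighbourhood of $(\tau_c,\nu_0)$.

At that point, the limit and its $\tau$-derivative vanish. Its second $\tau$-derivative and its $\nu$-derivative do not, by (18) and the simplicity of $w_s$. By the implicit function theorem, the left side has such a real point nearby for large $N$.

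Since $\partial_\tau W_N\ne0$, this point is a fold. Its parameter is $\gamma_0+O(1/N)$. Finally, the condition that no $\phi_j$ vanishes is open, because $\lambda^{-j}\phi_j$ converges locally uniformly to a nonzero limit. ∎

## 6. Strange attractors

An orbit passing close to a fold is thrown to large amplitude. It then decays along $V$ and can return to the fold. We show that the return map is close to a quadratic map.

**Proposition 4.** *Let $(w_0,\gamma_0)$ be a fold, with $\phi_n\ne0$ for all $n\ge1$. There are analytic coordinates $(\xi,\mathbf u)\in\mathbb R\times\mathbb R^2$ and an affine parameter $\nu$, all depending on $k$, in which $F^k$ becomes a family*

$$T_{k,\nu}(\xi,\mathbf u)\longrightarrow(\nu-\xi^2,0)\qquad(k\to\infty).$$

*The convergence holds with all derivatives on bounded sets of $(\xi,\mathbf u,\nu)$. On such sets $\gamma\to\gamma_0$, and the intermediate iterates lie in $\Omega$.*

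*Proof.* Put $\hat\phi=\phi/\ell(\phi)$, and write

$$(v_1,v_2,v_3)=\lambda^{-k}(\hat\phi+\mathbf y)/X,\qquad \mathbf y\in\ker\ell.$$

Identify $\ker\ell$ with $\mathbb R^2$ by a basis analytic in $\gamma$. We work near $(X,\mathbf y,\gamma)=(1/w_0,0,\gamma_0)$. By Lemma 2, $v_{k+n}\to V(\lambda^n/X)$ for $n=-2,-1,0$.

By (5), the vector $v_k\cdot(v_{k+1},v_{k+2},v_{k+3})$ is a holomorphic function of $(v_{k-2},v_{k-1},v_k)$ across $v_k=0$. On that plane it equals $\phi/v_{k-1}$. Hence $F^k$ has the form

$$X'=\lambda^{-k}f_k(X,\mathbf y,\gamma),\qquad \mathbf y'=f_k\,\mathbf H_k(X,\mathbf y,\gamma). \tag{21}$$

Here $f_k$ is $v_k$ times a nonvanishing factor. Both $f_k$ and $\mathbf H_k$ converge uniformly to holomorphic functions independent of $\mathbf y$. The limit $f$ of $f_k$ is $V(1/X,\gamma)$ times a nonvanishing factor. At the base point it therefore satisfies

$$f=f_X=0,\qquad B:=\tfrac12f_{XX}\ne0,\qquad C:=f_\gamma\ne0.$$

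By the implicit function theorem, the equations

$$\partial_Xf_k=0,\qquad f_k=\lambda^kX,\qquad \mathbf y=f_k\mathbf H_k$$

have a real solution $(X_k,\mathbf y_k,\gamma_k)$ tending to the base point.

Put $\kappa=\lambda(\gamma_k)^k$ and $\epsilon_k=|\kappa|+\sup|\partial_{\mathbf y}f_k|$, with the supremum over a smaller fixed neighbourhood. Then $\epsilon_k\to0$. Rescale by

$$X=X_k+\kappa\xi,\qquad \mathbf y=\mathbf y_k+\kappa^2\epsilon_k^{-1/2}\mathbf u,\qquad \gamma=\gamma_k+\kappa^2\nu.$$

On bounded complex sets, Taylor's formula gives

$$f_k=\kappa X_k+\kappa^2\big(B\xi^2+C\nu+o(1)\big),$$

$$\lambda^k=\kappa\big(1+O(k\kappa^2)\big),\qquad f_k\mathbf H_k=\mathbf y_k+O(\kappa^2).$$

Thus $\xi'=B\xi^2+C\nu+o(1)$ and $\mathbf u'=O(\epsilon_k^{1/2})$. Replacing $\xi$ by $-B\xi$ and $\nu$ by $-BC\nu$ gives the stated limit. Finally, $f_k\ne0$ on these sets, so $v_k\ne0$. Together with Lemma 2, this shows that the orbit stays in $\Omega$. ∎

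We use the main theorem of Wang and Young [15], in the following special case.

> Let $J$ be a closed interval containing $0$ in its interior, and let $\mathbb D$ be the closed unit ball of $\mathbb R^d$. Let $\mathcal F_\nu:J\times\mathbb D\to\operatorname{int}J$ be a $C^3$ family, defined for $\nu$ near $\nu^*$, with $\mathcal F_\nu(\xi,0)=\nu-\xi^2$. Assume that at $\nu^*$:
>
> (i) the critical orbit of $\xi\mapsto\nu-\xi^2$ lands on a repelling fixed point, so that this map is a Misiurewicz map;
>
> (ii) the critical value, and its continuation with fixed itinerary, have different derivatives in $\nu$;
>
> (iii) some derivative of $\mathcal F_{\nu^*}$ in the $\mathbb D$ variables is nonzero at $(0,0)$.
>
> Then every family of embeddings of $J\times\mathbb D$ into itself that is sufficiently $C^3$-close to $(\mathcal F_\nu,0)$, jointly in the variables and the parameter, has an SRB measure for a set of $\nu$ of positive Lebesgue measure.

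*Proof of Theorem 1.* Take a fold in $I$ from Proposition 3, and the maps $T_{k,\nu}=(T^1,T^2)$ from Proposition 4.

Let $\nu^*\approx1.5437$ be the real root of $\nu^3-2\nu^2+2\nu-2=0$. Let $\xi_*=(\sqrt{1+4\nu}-1)/2$ be the positive fixed point of the quadratic map. At $\nu^*$ the critical orbit is

$$0\mapsto\nu^*\mapsto-\xi_*\mapsto\xi_*,$$

and $2\xi_*>1$. This is (i).

The continuation of the critical value is $\sqrt{\nu+\xi_*}$. Its derivative is

$$\frac{1+(1+4\nu)^{-1/2}}{2\sqrt{\nu+\xi_*}}<1,$$

while the critical value $\nu$ has derivative $1$. This is (ii).

To obtain (iii), add an auxiliary variable $z$. Take $J=[-1.7,1.7]$ and $(\mathbf u,z)\in\mathbb D\subset\mathbb R^3$, and define

$$\widetilde T_{k,\nu}(\xi,\mathbf u,z)=\big(T^1(\xi,\mathbf u)+z/10,\ T^2(\xi,\mathbf u),\ z/k\big).$$

These maps are embeddings, because $F$ is injective with nonzero Jacobian. They converge in $C^3$ to $(\mathcal F_\nu,0)$, where $\mathcal F_\nu=\nu-\xi^2+z/10$. For $\nu$ near $\nu^*$, this function takes values in $\operatorname{int}J$ and satisfies (iii).

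Fix a large $k$. Then $\widetilde T_{k,\nu}$ has an SRB measure for a set of $\nu$ of positive measure. This corresponds to a set of $\gamma\in I$ of positive measure. The SRB measure and its unstable manifolds lie in the intersection of the forward images of $J\times\mathbb D$, hence in $z=0$. It is therefore an SRB measure of $T_{k,\nu}$.

For large $k$, the map $T_{k,\nu}$ contracts all two-dimensional areas, since its limit has rank at most one. So its other two Lyapunov exponents are negative. An SRB measure without zero exponents has an ergodic component that is again SRB [16], and the basin of such a component has positive volume [17]. Averaging this component over $k$ iterates of $F$ gives the measure in (a).

The box $\{\xi\in J,\ |\mathbf u|\le1\}$ is mapped into its interior by $F^k$. Enlarge its first $k-1$ images slightly, one after another, and let $U$ be their union with the box. Then $U\subset\Omega$ is compact and $F(U)\subset\operatorname{int}U$. Proposition 1 gives (b).

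Finally, $T_{k,0}$ has a hyperbolic attracting fixed point for large $k$. The corresponding periodic orbit of (5) reaches amplitudes of order $\mu^{-k}$. Hence, for each integer $L$, the parameters having a hyperbolic attracting periodic orbit with $\max|v_n|>L$ form an open dense subset of $I$. On the intersection of these sets there are infinitely many such orbits. ∎

We end with two comments on the simulations of [3].

First, identity (2) accounts for the concentration observed there of

$$\Sigma(n)=\frac1n\sum_{j=1}^n\log_2|q_j|,$$

without any neutral orbit. For every invariant probability measure on $\Omega$, whether compactly supported or not, (2) gives

$$\operatorname{Prob}\big\{|\Sigma(n)+\tfrac13|>R/n\big\}\le2\operatorname{Prob}\big\{\big|\log_2|G|\big|>\tfrac32R\big\}.$$

The fluctuations are thus of order $1/n$. Constant flux does not, however, force K41 on each individual orbit. The infinite orbits of Lemma 1 have $\Pi=1$, yet every other $|v_n|$ grows exponentially.

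Second, Theorem 1 gives a positive measure of parameters in every neighbourhood of $\gamma=0.01$ at $\delta=4$. It does not decide whether $0.01$ itself is one of them, and we do not claim that our attractors are the one seen numerically. At that exact value, what is proved is Theorem 2.
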